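\documentclass[11pt, reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}

\title{A short proof of the Gaussian bounds for\\ random homomorphisms on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heller and Spinka compared the root height of a uniform homomorphism from a finite tree to $\ZZ$, vanishing on the leaves, with discrete Gaussian variables from above and from below. The comparison depends only on the effective resistance $R$ between the root and the leaves. We give a short proof of their theorem, with the same or better constants. The proof rests on two inequalities between consecutive probabilities, each of which passes from the children of a vertex to the vertex itself in a few lines. Log-concavity is not used, and the lower bound on the variance improves to $R-1$.

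The method also reproves their transience--recurrence dichotomy for integer-valued Lipschitz functions. It further shows that real-valued Lipschitz functions delocalize on recurrent trees, a case they left open.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{homomorphism} on a graph is an integer-valued function $\phi$ on its vertices such that $|\phi(u)-\phi(v)|=1$ along every edge. If one asks only that $|\phi(u)-\phi(v)|\le M$, the function is \emph{$M$-Lipschitz}. We pin such a function to zero on a boundary, choose it uniformly at random, and ask how large it is at a given vertex.

Let $T$ be an infinite, locally finite tree with root $v^*$. By a \emph{boundary} we mean a finite set of vertices, not containing $v^*$, that meets every infinite self-avoiding path from $v^*$. For homomorphisms, its vertices must lie at distances of the same parity from $v^*$. The random function $\phi$ is sampled on the finite subtree enclosed by the boundary. The model is \emph{localized} if the laws of $\phi(v^*)$, over all boundaries, form a tight family. It is \emph{delocalized} if $|\phi(v^*)|\to\infty$ in probability as the distance from $v^*$ to the boundary grows. Heller and Spinka \cite{HS} showed that simple random walk decides between the two.

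\begin{theorem}[\cite{HS}]\label{thm:dichotomy}
Homomorphisms are localized on every transient locally finite tree and delocalized on every recurrent one.
\end{theorem}

Their main result is a quantitative form of this statement. A finite rooted tree is \emph{even} (\emph{odd}) if all its leaves have even (odd) depth. Let $\NN_I(0,\sigma^2)$ denote a random variable whose law on $I\subseteq\ZZ$ is proportional to $e^{-x^2/2\sigma^2}$, and let $\le_{st}$ denote stochastic domination.

\begin{theorem}[\cite{HS}]\label{thm:main}
Let $(T,v^*)$ be an even finite rooted tree with at least one edge, and let $R$ be the effective resistance between $v^*$ and the leaves, with unit resistance on each edge. If $\phi$ is uniform among the homomorphisms vanishing on the leaves, then
\[
\bigl|\NN_{2\ZZ\cap(-R/2,R/2)}(0,R/4)\bigr| \,\le_{st}\, |\phi(v^*)| \,\le_{st}\, \bigl|\NN_{2\ZZ}(0,4R)\bigr|
\]
and
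\[
\left\lfloor \frac{R}{4e^4\sqrt\pi}\right\rfloor \le \var\phi(v^*)\le 4R .
\]
\end{theorem}

The purpose of this paper is to give a short, self-contained proof. We obtain both theorems from the following pair of inequalities, which hold on even and odd trees for every integer $n\ge0$:
\begin{equation}\label{eq:key}
\frac{R-n}{R+n}\;\PP\bigl(\phi(v^*)=n-1\bigr)\;\le\;\PP\bigl(\phi(v^*)=n+1\bigr)\;\le\; e^{-n/2R}\;\PP\bigl(\phi(v^*)=n-1\bigr).
\end{equation}
The left inequality gives more than Theorem~\ref{thm:main} asks for. The parameter $R/4$ can be raised to $R/2$, and the variance is at least $R-1$ (Corollary~\ref{cor:lower}). On a path the variance equals $R$.

The argument adapts to Lipschitz functions.

\begin{theorem}\label{thm:lip}
Integer-valued $M$-Lipschitz functions, for every integer $M\ge1$, and real-valued $1$-Lipschitz functions are localized on every transient locally finite tree and delocalized on every recurrent one.
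\end{theorem}

The real-valued recurrent case is left open in \cite{HS}, and the other cases are proved there. We reach the remaining case by showing that the integer-valued model has variance of order $M^2R$ for $R\ge1$, uniformly in $M$ (Corollaries~\ref{cor:lip-upper} and~\ref{cor:lip-lower}).

\subsection{Background and discussion}

Localization on regular trees is due to Benjamini, H\"aggstr\"om and Mossel \cite{BHM} for homomorphisms, and to Peled, Samotij and Yehudayoff \cite{PSY} for Lipschitz functions. Lammers and Toninelli \cite{LT} treated homomorphisms on trees of minimum degree at least three by propagating strong log-concavity towards the root. More recently, Aru and Blanc \cite{AB} studied supercritical Bienaym\'e trees pinned at a random set of leaves, and found a Gaussian limit for the root height in the delocalized phase.

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{HS}. It bounds the second-order quantity $f(n-2)f(n+2)/f(n)^2$, where $f$ is the law of the root height, and then sums these bounds to control ratios of consecutive probabilities. The upper bound refines the argument of \cite{LT}. The lower bound uses a new notion, limited log-concavity, whose stability under convolution needs unimodality, three cases and a separate calculus estimate. The Lipschitz versions take several more pages.

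We keep the plan of \cite{HS}, which is to attach to each law a parameter that obeys the series and parallel laws. The difference is that we run the induction on the ratios themselves. Inductions on ratios were already used for upper bounds on regular trees in \cite{BHM,PSY}. What we add is the choice of the two inequalities in \eqref{eq:key}, and the observation that each is preserved on its own.

We do not recover the curvature estimates of \cite{HS}, which those authors also apply to asymmetric boundary conditions. For Lipschitz functions we state tail, variance and anticoncentration bounds in place of their stochastic comparisons.

\subsection{Proof outline}

The law at a vertex is obtained from the laws at its children by convolving each with $\1_{\{-1,1\}}$ and multiplying the results. The resistance is obtained by adding $1$ to each child's resistance and then adding reciprocals. We therefore look for a property with a parameter that increases by a constant under convolution, and whose reciprocal adds under products.

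For the upper bound, we ask that $f(n+1)/f(n-1)$ be at most $e^{-2n/s}$, its value for a Gaussian of variance $s$. The product rule is then immediate, and the convolution rule comes down to $\tanh y\le y$.

For the lower bound, we ask that the same ratio be at least $(r-n)/(r+n)$, its value for simple random walk after $r-1$ steps. With denominators cleared, this condition is linear in $f$ and holds automatically for $n\ge r$, so the edge of the support needs no special treatment. The convolution rule follows by adding two instances of the condition.

\paragraph{Organization.}
Section~\ref{sec:loc} proves the upper bounds and Section~\ref{sec:deloc} the lower bounds. Together they establish Theorems~\ref{thm:dichotomy} and~\ref{thm:main}. Section~\ref{sec:lip} proves Theorem~\ref{thm:lip} and is not needed for homomorphisms.

\section{Localization of homomorphisms on transient trees}\label{sec:loc}

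\subsection{Tree recursion}\label{sec:recursion}

Fix an even or odd finite rooted tree $(T,v^*)$ with at least one edge. Let $N(v)$ be the set of children of $v$; a leaf is a vertex with no children. Let $T[v]$ be the subtree formed by $v$ and its descendants, and let $R_v$ be the effective resistance between $v$ and the leaves of $T[v]$. Let $f_v(n)$ count the homomorphisms on $T[v]$ that vanish on its leaves and equal $n$ at $v$.

At a leaf, $f_v=\1_{\{0\}}$ and $R_v=0$. At any other vertex,
\begin{equation}\label{eq:recursion}
f_v=\prod_{u\in N(v)}\bigl(f_u*\1_{\{-1,1\}}\bigr),
\qquad
\frac1{R_v}=\sum_{u\in N(v)}\frac1{R_u+1}.
\end{equation}
The first identity holds because, once the height at $v$ is fixed, the subtrees of the children are filled in separately. The second is the series and parallel laws.

Call a function $f:\ZZ\to[0,\infty)$ a \emph{profile} if it is finitely supported and $f(-n)=f(n)$ for all $n$. Every $f_v$ is a profile. We write $R=R_{v^*}$ and $X=\phi(v^*)$, and let $p$ be the law of $X$. Thus $p$ is a multiple of $f_{v^*}$ and $\var X=\EE X^2$. On an even tree, $p$ is supported on $2\ZZ$, and $p(0)>0$ because depth modulo $2$ is an admissible homomorphism.

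Infinite trees reduce to this setting. In the subtree enclosed by a boundary, delete every branch that contains no boundary vertex. This changes neither the law of the root height nor the resistance, and the leaves of the remaining tree are exactly its boundary vertices. Let $R_\infty$ be the resistance from $v^*$ to infinity, which is finite if and only if the tree is transient. By Rayleigh monotonicity,
\begin{equation}\label{eq:rayleigh}
R\le R_\infty,\qquad\text{and}\qquad R\to R_\infty\ \text{ as the boundary recedes}.
\end{equation}
See \cite[Chapter 2]{LP} for these standard facts.

\subsection{Steepness}

\begin{definition}
For $s>0$, a profile $f$ is \emph{$s$-steep} if
\[
f(n+1)\le e^{-2n/s}f(n-1)\qquad\text{for all integers } n\ge0 .
\]
It is \emph{$0$-steep} if it is $s$-steep for every $s>0$.
\end{definition}

Equivalently, $f(x)e^{x^2/2s}$ does not increase when $x\ge0$ is replaced by $x+2$. The condition at $n=0$ holds by symmetry. An $s$-steep profile is $t$-steep for every $t\ge s$.

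\begin{proposition}\label{prop:steep-product}
If $f_i$ is $s_i$-steep with $s_i>0$ for $i=1,2$, then $f_1f_2$ is $s$-steep, where $1/s=1/s_1+1/s_2$.
\end{proposition}

\begin{proof}
Multiply the two inequalities.
\end{proof}

\begin{proposition}\label{prop:steep-conv}
If $f$ is $s$-steep with $s\ge0$, then $g=f*\1_{\{-1,1\}}$ is $(s+4)$-steep.
\end{proposition}

\begin{proof}
Let $n\ge1$ and $t=s+2$. Applying $t$-steepness at $n+1$ and at $n-1$ gives
\begin{align*}
g(n+1)&=f(n)+f(n+2)\le\bigl(1+e^{-2(n+1)/t}\bigr)f(n),\\
g(n-1)&=f(n)+f(n-2)\ge\bigl(1+e^{2(n-1)/t}\bigr)f(n).
\end{align*}
Hence $g(n+1)\le\rho\, g(n-1)$, where $\rho=e^{-2n/t}\cosh\bigl(\frac{n+1}t\bigr)\big/\cosh\bigl(\frac{n-1}t\bigr)$. Since $\tanh y\le y$ for $y\ge0$,
\[
\log\rho=-\frac{2n}t+\int_{(n-1)/t}^{(n+1)/t}\tanh y\,dy\le-\frac{2n}t+\frac{2n}{t^2}\le-\frac{2n}{t+2}.
\]
The last step is $(t-1)(t+2)\ge t^2$, which holds because $t\ge2$.
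\end{proof}

To pass from ratios to tails we use the classical fact that likelihood ratio order implies stochastic order \cite[Theorem 1.C.1]{SS}.

\begin{lemma}\label{lem:order}
Let $Y$ and $Z$ have symmetric laws $\mu$ and $\nu$ on $\ZZ$. Suppose that the support of $\nu$ contains that of $\mu$, and that $\mu(x)/\nu(x)$ is non-increasing in $|x|$ on the support of $\nu$. Then $|Y|\le_{st}|Z|$.
\end{lemma}

\begin{proof}
Fix $a$. By monotonicity, either $\mu\le\nu$ throughout $\{|x|\ge a\}$, or $\mu\ge\nu$ throughout $\{|x|<a\}$. Each alternative gives $\PP(|Y|\ge a)\le\PP(|Z|\ge a)$.
\end{proof}

\subsection{Proof of localization}

\begin{theorem}\label{thm:steep}
Every $f_v$ is $4R_v$-steep. In particular, the right inequality in \eqref{eq:key} holds.
\end{theorem}

\begin{proof}
We argue from the leaves upward. The profile $\1_{\{0\}}$ is $0$-steep. If the claim holds for the children of $v$, then the factor indexed by $u$ in \eqref{eq:recursion} is $4(R_u+1)$-steep by Proposition~\ref{prop:steep-conv}. The product of these factors is $4R_v$-steep by Proposition~\ref{prop:steep-product} and the recursion for $R_v$.
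\end{proof}

\begin{corollary}\label{cor:upper}
On an even tree, $|X|\le_{st}|\NN_{2\ZZ}(0,4R)|$ and $\var X\le4R$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:steep}, $p(x)e^{x^2/8R}$ is non-increasing in $|x|$ on $2\ZZ$, so Lemma~\ref{lem:order} gives the domination. Now $\NN_{2\ZZ}(0,4R)$ has the law of $2\NN_\ZZ(0,R)$, and it is known that $\var\NN_\ZZ(0,R)\le R$ \cite{CKS}. (By Poisson summation, $\theta(y)=\sum_{n}e^{-(n-y)^2/2R}$ has positive Fourier coefficients. So $\theta''(0)\le0$, which is this inequality.)
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}, transient case]
For either parity, Theorem~\ref{thm:steep} gives
\[
p(x)e^{x^2/8R}\le\max\bigl(p(0),\,p(1)e^{1/8R}\bigr)\le e^{1/8R}.
\]
By \eqref{eq:rayleigh}, $p(x)\le e^{-(x^2-1)/8R_\infty}$ for all $x\ne0$. This bound is summable and does not depend on the boundary, so the laws are tight.
\end{proof}

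\section{Delocalization of homomorphisms on recurrent trees}\label{sec:deloc}

\subsection{Flatness}

\begin{definition}
For $r\ge0$, a profile $f$ is \emph{$r$-flat} if
\begin{equation}\label{eq:flat}
(r-n)f(n-1)\le(r+n)f(n+1)\qquad\text{for all integers } n\ge0 .
\end{equation}
\end{definition}

The condition is automatic for $n=0$ and for $n\ge r$. In particular, every profile is $0$-flat.

\begin{proposition}\label{prop:flat-product}
If $f_i$ is $r_i$-flat with $r_i>0$ for $i=1,2$, then $f_1f_2$ is $r$-flat, where $1/r=1/r_1+1/r_2$.
\end{proposition}

\begin{proof}
We may assume $0\le n<r$. Put $a=n/r_1$ and $b=n/r_2$, so that $a+b=n/r<1$. Multiply the inequalities for $f_1$ and $f_2$, and note that
\[
\frac{1-a}{1+a}\cdot\frac{1-b}{1+b}=\frac{1-(a+b)+ab}{1+(a+b)+ab}\ge\frac{1-(a+b)}{1+(a+b)}=\frac{r-n}{r+n}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:flat-conv}
If $f$ is $r$-flat, then $g=f*\1_{\{-1,1\}}$ is $(r+1)$-flat.
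\end{proposition}

\begin{proof}
Let $n\ge1$. At $n-1$ and at $n+1$, condition \eqref{eq:flat} reads
\[
(r-n+1)f(n-2)\le(r+n-1)f(n),\qquad (r-n-1)f(n)\le(r+n+1)f(n+2).
\]
Add the two inequalities, and add $2f(n)$ to both sides. The result is
\[
(r+1-n)\,g(n-1)\le(r+1+n)\,g(n+1).\qedhere
\]
\end{proof}

\subsection{Proof of delocalization}

\begin{theorem}\label{thm:flat}
Every $f_v$ is $R_v$-flat. In particular, the left inequality in \eqref{eq:key} holds.
\end{theorem}

\begin{proof}
The claim holds at the leaves. By Propositions~\ref{prop:flat-conv} and~\ref{prop:flat-product} and by \eqref{eq:recursion}, it passes from the children of $v$ to $v$.
\end{proof}

\begin{corollary}\label{cor:lower}
On an even tree, with $I=2\ZZ\cap(-R/2,R/2)$, the following hold.
\begin{enumerate}
\item[(a)] $|\NN_I(0,\sigma^2)|\le_{st}|X|$ whenever $0<\sigma^2\le R/2$.
\item[(b)] $\var X\ge R-1$.
\end{enumerate}
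\end{corollary}

\begin{proof}
(a) For $0\le n\le R/2$ we have
\[
\frac{R+n}{R-n}=1+\frac{2n}{R-n}\le e^{4n/R}\le e^{2n/\sigma^2}.
\]
So by Theorem~\ref{thm:flat}, $p(x)e^{x^2/2\sigma^2}$ is non-decreasing in $|x|$ on $I$. It is positive there, since $p(0)>0$. If $\mu$ is the law of $\NN_I(0,\sigma^2)$, then $\mu/p$ is non-increasing in $|x|$ on $I$ and vanishes on the rest of the support of $p$. Apply Lemma~\ref{lem:order}.

(b) We sum by parts, as in Stein's method for the binomial law (see, e.g., \cite{Ehm}). Rearranging \eqref{eq:flat} and multiplying by $n$ gives
\[
R\,n\bigl(p(n-1)-p(n+1)\bigr)\le n^2\bigl(p(n-1)+p(n+1)\bigr).
\]
Both sides are even in $n$, so this holds for all $n\in\ZZ$. Summing over $n$, we get
\[
2R=R\,\EE\bigl[(X+1)-(X-1)\bigr]\le\EE\bigl[(X+1)^2+(X-1)^2\bigr]=2\var X+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Corollary~\ref{cor:upper} with Corollary~\ref{cor:lower} for $\sigma^2=R/4$. The floor in the statement is $0$ when $R<2$, and is at most $R/2\le R-1$ otherwise.
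\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}, recurrent case]
By \eqref{eq:rayleigh}, $R\to\infty$. Fix integers $a\ge0$ and $k\ge1$. Since $(R-n)/(R+n)\to1$ for each $n$, Theorem~\ref{thm:flat} gives $p(a+2j)\ge p(a)/2$ for $j=1,\dots,k$ once $R$ is large. Then $p(a)\le2/k$. As $k$ is arbitrary, $p(\pm a)\to0$ for every $a$.
\end{proof}

\section{Lipschitz functions}\label{sec:lip}

In this section $T$ is any finite rooted tree with at least one edge, and $f_v$, $X$ and $p$ refer to integer-valued $M$-Lipschitz functions. The recursion \eqref{eq:recursion} holds with $K=\1_{\{-M,\dots,M\}}$ in place of $\1_{\{-1,1\}}$, and the reduction of infinite trees in Section~\ref{sec:recursion} is unchanged.

Call a profile \emph{unimodal} if it is non-increasing in $|n|$. Products preserve this property. So does convolution with $K$, because $g=f*K$ satisfies $g(n)-g(n+1)=f(n-M)-f(n+M+1)\ge0$ for $n\ge0$. Hence every $f_v$ is unimodal, as in \cite{PSY}.

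We now compare values of $f$ at distance $2h$, for a suitable positive integer $2h$.

\begin{definition}
A profile $f$ is \emph{$(s,h)$-steep}, respectively \emph{$(r,h)$-flat}, if
\[
f(x+h)\le e^{-2hx/s}f(x-h),\qquad\text{respectively}\qquad(r-x)f(x-h)\le(r+x)f(x+h),
\]
for all $x\ge0$ in $h+\ZZ$. The case $s=0$ is understood as before.
\end{definition}

For fixed $h$, Propositions~\ref{prop:steep-product} and~\ref{prop:flat-product} hold with the same proofs, and $\1_{\{0\}}$ is $(0,h)$-steep and $(0,h)$-flat. Only the convolution rules remain to be proved. Both use the following fact: if $\psi$ is an odd function on $h+\ZZ$ that is non-negative at positive points, then
\begin{equation}\label{eq:window}
\sum_{j=-M}^M\psi(x+j)\ge0\qquad\text{for all }x\ge0\text{ in }h+\ZZ .
\end{equation}
Indeed, each negative point of the window cancels against its mirror image, which also lies in the window.

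\subsection{Localization on transient trees}

\begin{proposition}\label{prop:lip-steep}
If $f$ is unimodal and $(s,M)$-steep with $s\ge0$, then $g=f*K$ is $(s+6M^2,M)$-steep.
\end{proposition}

\begin{proof}
Fix an integer $x\ge0$. Put $t=s+2M^2$, $z=2Mx/t$ and $\kappa=e^{2M^2/t}$. Since $f$ is $(t,M)$-steep, \eqref{eq:window} applies to $\psi(y)=e^{-My/t}f(y-M)-e^{My/t}f(y+M)$. After multiplication by $e^{M(x+M)/t}$, it reads
\[
\sum_{i=0}^{2M}\omega_if(x-i)\ge e^{z}\sum_{i=0}^{2M}\omega_if(x+i),\qquad\text{where }\omega_i=e^{Mi/t}\in[1,\kappa].
\]
We have $g(x\pm M)=\sum_{i=0}^{2M}f(x\pm i)$, and $f(x-i)\ge f(x+i)$ by unimodality. Therefore
\[
\kappa\bigl(g(x-M)-g(x+M)\bigr)\ge\sum_{i=0}^{2M}\omega_i\bigl(f(x-i)-f(x+i)\bigr)\ge(e^z-1)\,g(x+M).
\]
By convexity, $1+(e^z-1)/\kappa\ge e^{z/\kappa}$. So $g(x-M)\ge e^{z/\kappa}g(x+M)$, and $g$ is $(\kappa t,M)$-steep. Finally, $e^w\le1+2w$ on $[0,1]$, whence $\kappa t\le t+4M^2=s+6M^2$.
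\end{proof}

\begin{corollary}\label{cor:lip-upper}
We have $\PP(|X|>2Mk)\le e^{-k^2/3R}$ for all integers $k\ge0$, and $\var X\le16M^2(R+1)$.
\end{corollary}

\begin{proof}
The induction of Theorem~\ref{thm:steep} shows that $p$ is $(6M^2R,M)$-steep. Applying this $k$ times gives, for $a\ge1$,
\[
p(a+2Mk)\le\exp\Bigl(-\frac{(a+2Mk)^2-a^2}{12M^2R}\Bigr)p(a)\le e^{-k^2/3R}\,p(a).
\]
Summing over $a$ proves the tail bound. It follows that $Z=\max(|X|/2M-1,0)$ satisfies $\PP(Z>z)\le e^{-z^2/3R}$ for all real $z\ge0$, so $\EE Z^2\le3R$. Hence $\EE X^2\le4M^2(1+\sqrt{3R})^2\le16M^2(R+1)$.
\end{proof}

\subsection{Delocalization on recurrent trees}

Set $\ell=\lceil M/2\rceil$ and $h=\ell/2$. Taking the step proportional to $M$ is what makes the bounds below uniform in $M$.

\begin{proposition}\label{prop:lip-flat}
If $f$ is unimodal and $(r,h)$-flat, then $g=f*K$ is $(r+\ell,h)$-flat.
\end{proposition}

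\begin{proof}
Fix $x\ge0$ in $h+\ZZ$, and let $d(i)=f(x-i)-f(x+i)$ for $i\in h+\ZZ$. The function $d$ is odd, and by unimodality it is non-negative at positive points. Apply \eqref{eq:window} to $\psi(y)=(r+y)f(y+h)-(r-y)f(y-h)$ to get
\[
(r+x)g(x+h)-(r-x)g(x-h)\ge-\sum_{j=-M}^Mj\bigl(f(x+j+h)+f(x+j-h)\bigr)=\sum_{j=-M}^Mj\,d(j+h).
\]
Subtracting $\ell\bigl(g(x-h)-g(x+h)\bigr)=\ell\sum_{j=-M}^Md(j+h)$ and setting $i=j+h$ yields
\[
(r+\ell+x)g(x+h)-(r+\ell-x)g(x-h)\ge\sum_{i=h-M}^{h+M}(i-3h)\,d(i).
\]
Since $d$ is odd, the terms with $|i|\le M-h$ add up to $\sum_{|i|\le M-h}i\,d(i)\ge0$. Every other term has $i\ge M-h+1\ge3h$, because $4h\le M+1$, and so is non-negative.
\end{proof}

\begin{corollary}\label{cor:lip-lower}
We have $\var X\ge M^2(2R-1)/16$. If $R\ge2$, then $p(n)\le6/(M\sqrt R)$ for all $n$.
\end{corollary}

\begin{proof}
The induction of Theorem~\ref{thm:flat} shows that $p$ is $(\ell R,h)$-flat, that is,
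\begin{equation}\label{eq:lip-flat}
\ell R\bigl(p(x-h)-p(x+h)\bigr)\le x\bigl(p(x-h)+p(x+h)\bigr)\qquad\text{for }x\ge0\text{ in }h+\ZZ.
\end{equation}
Multiply by $x$ and sum over $h+\ZZ$, as in Corollary~\ref{cor:lower}(b). This gives $2h\ell R\le2\var X+2h^2$, so $\var X\ge h^2(2R-1)$. The first claim follows since $h\ge M/4$.

Next, take $x=(2i+1)h$ in \eqref{eq:lip-flat} and use $p\le p(0)$ to get $p(i\ell)-p((i+1)\ell)\le(2i+1)p(0)/R$. Summing over $0\le i<k$ gives $p(k\ell)\ge(1-k^2/R)p(0)$. Choose $k=\lfloor\sqrt{R/2}\rfloor$, which is at least $\sqrt{R/8}$ when $R\ge2$. By unimodality, $p\ge p(0)/2$ on $[-k\ell,k\ell]$. Hence $p(n)\le p(0)\le1/(k\ell)\le6/(M\sqrt R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
The integer-valued case follows from \eqref{eq:rayleigh} and Corollaries~\ref{cor:lip-upper} and~\ref{cor:lip-lower}.

For the real-valued case we let $M\to\infty$ on a fixed finite tree, following \cite{PSY}. The real $1$-Lipschitz functions vanishing on the leaves form a bounded convex polytope with the origin in its interior, and the model is normalized Lebesgue measure on this polytope. The integer-valued model, divided by $M$, is uniform on the points of the polytope with coordinates in $\frac1M\ZZ$. By convergence of Riemann sums, $X/M$ tends in distribution to the real-valued root height $W$. The two corollaries then give, for integers $k\ge0$ and real $A>0$,
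\[
\PP(|W|>2k)\le e^{-k^2/3R},\qquad\text{and}\qquad\PP(|W|<A)\le\frac{12A}{\sqrt R}\quad\text{if }R\ge2 .
\]
By \eqref{eq:rayleigh}, the first bound proves localization on transient trees, and the second proves delocalization on recurrent trees.
\end{proof}

\end{document}
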